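\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\IR{{\mathbb R}}
\def\IE{{\mathbb E}}
\def\cW{{\mathcal W}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bu{{\mathbf u}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Isometries of Wasserstein spaces]{Isometries of Wasserstein spaces over Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
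The Wasserstein space $\cW_p(X)$ is rigid if each of its surjective isometries is induced by an isometry of $X$. We determine the surjective isometries of $\cW_p(X)$ for every real Banach space $X$ and every $1\le p<\infty$. For $p\ne2$, the space $\cW_p(X)$ is always rigid. The space $\cW_2(X)$ is rigid exactly when $X$ has no nonzero Hilbert space as an $\ell_2$-summand. If $\dim X\ge2$, all further isometries come from orthogonal transformations of such a summand about the barycenter of each measure. The norm need not be smooth or strictly convex, and $X$ need not be separable.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The distances in a real normed space determine its affine structure. This is the content of the theorem of Mazur and Ulam \cite{MU}: a surjective isometry between real normed spaces is affine. Does the same rigidity persist when points are replaced by probability distributions, and distance by the cost of transport? We answer this question for all real Banach spaces.

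For a real Banach space $X$ and $1\le p<\infty$, the \emph{Wasserstein space} $\cW_p(X)$ consists of the Radon probability measures on $X$ with finite $p$th moment. Its metric is
\[
d(\mu,\nu)=\inf\bigl\{(\IE\|\bx-\by\|^p)^{1/p}:\ \bx\sim\mu,\ \by\sim\nu\bigr\},
\]
where $\bx\sim\mu$ means that the random vector $\bx$ has law $\mu$. A surjective isometry $g:X\to Y$ induces, by push-forward, a surjective isometry $g_\#:\cW_p(X)\to\cW_p(Y)$. One calls $\cW_p(X)$ \emph{rigid} if all its surjective self-isometries arise in this way.

How hard rigidity is to prove depends on the shape of the unit sphere. Two vectors satisfy $\|x+y\|=\|x\|+\|y\|$ exactly when they have a common norming functional. If the sphere has flat pieces, this happens for independent vectors, and mass can then split and merge along geodesics of $\cW_p(X)$. Moreover, a measure need not be determined by its distances to the Dirac measures. In $\cW_p(\ell_p^2)$, for instance, these distances depend only on the two marginals.

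The subject began with Kloeckner \cite{Kl}, who computed the isometry group of $\cW_2(\IR^n)$ for the Euclidean norm and found that rigidity fails. Geh\'er, Titkos and Virosztek treated all exponents on the line \cite{GTV20} and on separable Hilbert spaces \cite{GTV22}. Beyond inner products, rigidity has been proved for particular classes of norms. The case of $p=1$ and a strictly convex norm on $\IR^n$ is contained in \cite{BTV}. Balogh, Kiss, Titkos and Virosztek \cite{BKTV} settled the plane with the maximum norm. Balogh, Str\"oher, Titkos and Virosztek \cite{BSTV} settled sufficiently smooth norms on $\IR^n$ for $p\neq2$, and the $\ell_r$-norms with $r>2$ for $p=2$. In the other direction, Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS} showed that a Hilbert factor destroys the rigidity of $\cW_2$. For curved base spaces, see \cite{BK,SR}. To our knowledge, the problem for a general norm has remained open even on $\IR^n$.

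We prove that Hilbert factors are the only obstruction. Let $X,Y$ be real Banach spaces, and let $\Phi:\cW_p(X)\to\cW_p(Y)$ be a surjective isometry. If $p\ne2$, then
\[
\Phi=g_\#
\]
for a surjective affine isometry $g:X\to Y$. For $p=2$, write $X=H\oplus_2Z$, where $H$ is the largest Hilbert space that splits off in this way. Given $O=U\oplus I_Z$ with $U$ orthogonal on $H$, put
\begin{equation}\label{eq:RO}
R_O(\mu)=\text{the law of }\ \bar\mu+O(\bx-\bar\mu)\qquad(\bx\sim\mu),
\end{equation}
where $\bar\mu$ is the barycenter of $\mu$. If $\dim X\geq2$, then
\[
\Phi=g_\#\circ R_O
\]
for some such $g$ and $O$ (Theorem~\ref{thm:main}). The one excluded space, $\cW_2(\IR)$, has in addition a one-parameter group of exotic isometries, and its isometry group is described in \cite{Kl}. As special cases, we obtain rigidity for all $p$ over every $L^r$-space with $r\ne2$ and dimension at least two (Corollary~\ref{cor:Lr}).

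Our use of triangle equality echoes the work of Li, Tsai, Wang and Wong on linear maps preserving norm parallelism \cite[proof of Theorem 2.3]{LTWW}. There, a family of functions with a common peak point is shown to keep a common peak point under the map. Applying the inverse map must lead back to the original point, and this fixes the correspondence between points. Our first step, for a nonlinear map, is analogous. The family corresponds to a ray in $\cW_p(X)$, along which the triangle inequality is an equality, and the peak point to a probability measure on the norming functionals of $X$. Recovering functionals from distant points of a ray goes back, for normed spaces, to Figiel \cite{Fig}; see also Walsh \cite{Wal}. The outcome is that isometries respect dilations and a weak form of the convex order (Theorem~\ref{thm:dual}). For $p>1$ this order detects the measures supported on lines. For $p=1$ it need not, and a probabilistic estimate takes over.

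Since rays are essential to the method, we leave the following question open. The space $\cW_1([0,1])$ is known not to be rigid \cite{GTV20}.

\begin{problem}
For which bounded closed convex subsets $K$ of a Banach space is $\cW_p(K)$ rigid?
\end{problem}

All Banach spaces below are real and nonzero. We write $|\mu|=d(\delta_0,\mu)$, and call $\mu$ \emph{centered} if $\bar\mu=0$. The push-forwards by $x\mapsto tx$ $(t\ge0)$ and $x\mapsto x+v$ are denoted by $D_t$ and $T_v$. We freely use the gluing of couplings along a common marginal, and the density of the finitely supported measures in $\cW_p(X)$; see \cite[Chapters 1 and 6]{Vil}.

Section~\ref{s:dual} describes how isometries act on norming functionals. Sections~\ref{s:one} and~\ref{s:p} deal with $p=1$ and $p>1$. In these three sections the Banach spaces are \emph{separable}, a restriction that is removed in Section~\ref{s:all}.

\section{Isometries and norming functionals}\label{s:dual}

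A nonzero $x\in X$ is \emph{smooth} if there is only one norm-one functional $\varphi_x$ with $\varphi_x(x)=\|x\|$. In that case $\varphi_x$ is the G\^ateaux derivative of the norm at $x$. Smooth points are dense in a separable Banach space \cite{Maz}. Hence the set
\[
\Lambda=\{\varphi_x: x\text{ is smooth}\}=-\Lambda
\]
has a countable subset $\Lambda_0$ with $\|x\|=\sup_{\varphi\in\Lambda_0}\varphi(x)$ for all $x$. Put
\[
\Gamma=\Lambda\quad\text{if }p=1,\qquad \Gamma=\{c\varphi:c\ge0,\ \varphi\in\Lambda\}\quad\text{if }p>1.
\]

By a \emph{test measure} we mean either a finitely supported probability measure on $X^*$, or a Borel probability measure on the weak$^*$ compact metrizable unit ball of $X^*$. Let $q\in(1,\infty]$ be conjugate to $p$. For a test measure $\eta$, let $\bar\eta\in X^*$ be its barycenter and $|\eta|$ the $L^q(\eta)$-norm of $\xi\mapsto\|\xi\|$. The \emph{maximal correlation} with $\eta$ (see, e.g., \cite{EGH}) is
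\[
h_\eta(\mu)=\sup\{\IE\,\xi(\bx):\ \xi\sim\eta,\ \bx\sim\mu\}\qquad(\mu\in\cW_p(X)).
\]
We have
\begin{equation}\label{eq:basic}
\begin{gathered}
|h_\eta(\mu)-h_\eta(\nu)|\le|\eta|\,d(\mu,\nu),\qquad h_\eta(\mu)\ge\bar\eta(\bar\mu),\\
h_\eta(T_vD_t\mu)=t\,h_\eta(\mu)+\bar\eta(v).
\end{gathered}
\end{equation}
The first inequality comes from gluing and H\"older's inequality, and the second from the independent coupling.

Let $\cE(X)$ be the set of finitely supported probability measures $\eta$ on $\Gamma$ with $|\eta|=1$. Define
\[
\nu\preceq\mu\quad\Longleftrightarrow\quad h_\eta(\nu)\le h_\eta(\mu)\ \text{ for all }\eta\in\cE(X).
\]
By scaling, the inequality then holds for every finitely supported probability measure on $\Gamma$. When $\Gamma=X^*$ and $\dim X<\infty$, this is a known description of the convex order; cf.\ \cite{WZ}. Finally, let $\cG(X)$ be the group of surjective isometries of $\cW_p(X)$ that fix every Dirac measure.

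\begin{theorem}\label{thm:dual}
Let $\Phi:\cW_p(X)\to\cW_p(Y)$ be a surjective isometry.
\begin{enumerate}[{\rm (a)}]
\item For every $\eta\in\cE(Y)$ there is a sequence $\eta_n\in\cE(X)$ such that
\[
h_\eta(\Phi\mu)-h_\eta(\Phi\delta_0)=\lim_n h_{\eta_n}(\mu)\quad\text{for all }\mu\in\cW_p(X).
\]
\item $\Phi=g_\#\circ\Psi$ for a surjective affine isometry $g:X\to Y$ and some $\Psi\in\cG(X)$.
\item Every $\Psi\in\cG(X)$ preserves barycenters, commutes with all $D_t$ and $T_v$, and preserves $\preceq$ in both directions.
\end{enumerate}
\end{theorem}

Two lemmas prepare the proof. The first says that each $h_\eta$ plays the role of the unique norming functional of a ray.

\begin{lemma}\label{lem:ray}
We have $|\mu|=\sup_{\eta\in\cE(X)}h_\eta(\mu)$ for every $\mu$. Moreover, for each $\eta\in\cE(X)$ there is $\sigma\in\cW_p(X)$ with $|\sigma|=h_\eta(\sigma)=1$ such that the following hold for every $\mu$.
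\begin{enumerate}[{\rm (a)}]
\item $t-d(D_t\sigma,\mu)\to h_\eta(\mu)$ as $t\to\infty$.
\item If $\zeta_n\in\cE(X)$ and $h_{\zeta_n}(\sigma)\to1$, then $\limsup_n h_{\zeta_n}(\mu)\le h_\eta(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $h_\eta(\mu)\le|\mu|$. If $\mu$ is supported on finitely many smooth points and $\bx\sim\mu$, equality holds when $\eta$ is the law of $(\|\bx\|/|\mu|)^{p-1}\varphi_\bx$. Such measures $\mu$ are dense and all the functions involved are $1$-Lipschitz. This proves the first assertion.

Let $\eta=\sum_i a_i\delta_{\xi_i}$, where the $\xi_i=c_i\varphi_{e_i}$ are distinct, $c_i\ge0$, and the $e_i$ are smooth unit vectors. Put $u_i=c_i^{q-1}e_i$ if $p>1$, and $u_i=e_i$ if $p=1$. The measure $\sigma=\sum_ia_i\delta_{u_i}$ satisfies $|\sigma|=h_\eta(\sigma)=1$. The function $\|\cdot\|^p$ has G\^ateaux derivative $p\xi_i$ at $u_i$, so the $u_i$ are distinct. Couplings $(\bu,\bx)$ of $\sigma$ and $\mu$ therefore correspond bijectively to couplings $(\xi,\bx)$ of $\eta$ and $\mu$. Set
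\[
r_s(x)=\max_i\Bigl|\frac{\|u_i+sx\|^p-\|u_i\|^p}{s}-p\,\xi_i(x)\Bigr|\qquad(0<|s|\le1).
\]
Then $r_s\to0$ pointwise as $s\to0$, and $r_s(x)\le C(1+\|x\|^p)$ by convexity. Hence $\int r_s\,d\mu\to0$. Since $|\IE\,\xi(\bx)|\le|\mu|$, taking $p$th roots gives
\begin{equation}\label{eq:exp}
(\IE\|\bu+s\bx\|^p)^{1/p}=1+s\,\IE\,\xi(\bx)+o(s),
\end{equation}
uniformly over all couplings. Taking $s=-1/t$ and the infimum over couplings proves (a).

For (b), let $s>0$ and $\chi\sim\zeta_n$. Any two couplings $(\chi,\bu)$ and $(\chi,\bx)$ can be glued along $\chi$. Applying H\"older's inequality and \eqref{eq:exp} to $\IE\,\chi(\bu+s\bx)$, we get
\[
h_{\zeta_n}(\sigma)+s\,h_{\zeta_n}(\mu)\le1+s\,h_\eta(\mu)+o(s),
\]
with an error independent of $n$. Let $n\to\infty$, divide by $s$, and let $s\to0$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\mu,\nu\in\cW_p(X)$.
\begin{enumerate}[{\rm (a)}]
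\item If $h_\eta(\mu)=h_\eta(\nu)$ for every probability measure $\eta$ on a finite affinely independent subset of $\Lambda$, then $\mu=\nu$.
\item Suppose $\nu\preceq\mu$. Then $\bar\nu=\bar\mu$. If $\psi\in\Gamma-\Gamma$ and $\psi\le c$ on $\supp\mu$, then $\psi\le c$ on $\supp\nu$.
\item Let $\bx\sim\mu$, let $\eps$ be a random sign with $\IE\eps=0$ on the same probability space, and put $v=\IE(\eps\bx)$. If $\nu$ is centered and supported on the segment $[-v,v]$, then $\nu\preceq T_{-\bar\mu}\mu$.
\item Let $\eta_n,\eta$ be test measures with $\sup_n|\eta_n|<\infty$. Suppose that, for each $v\in X$, the law of $\xi(v)$ under $\eta_n$ converges weakly to its law under $\eta$. Then $h_{\eta_n}(\mu)\to h_\eta(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $\xi_0,\dots,\xi_m\in X^*$ and real numbers $c_0,\dots,c_m$,
\begin{equation}\label{eq:leg}
\int\max_i(\xi_i-c_i)\,d\mu=\max_a\Bigl(h_{\sum_ia_i\delta_{\xi_i}}(\mu)-\sum_ia_ic_i\Bigr),
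\end{equation}
where $a$ runs over all probability vectors. Indeed, both sides equal the largest value of $\IE(\xi_I(\bx)-c_I)$ over random indices $I$ coupled with $\bx\sim\mu$.

(a) Fix $\varphi_0\in\Lambda$, and let $\varphi_0,\dots,\varphi_m\in\Lambda$ be affinely independent. By \eqref{eq:leg}, the function
\[
t\mapsto\int\max\{\varphi_0+t,\varphi_1-c_1,\dots,\varphi_m-c_m\}\,d\mu
\]
does not change when $\mu$ is replaced by $\nu$. Its right derivative at $0$ is $\mu\{\varphi_i-\varphi_0\le c_i\text{ for }1\le i\le m\}$. So the functionals $\varphi_i-\varphi_0$ have the same joint law under $\mu$ and $\nu$. Since $-\varphi_0\in\Lambda$, every finite subset of $\Lambda$ lies in the linear span of such a family. As $\Lambda_0$ generates the Borel $\sigma$-algebra, $\mu=\nu$.

(b) The measures $\eta=\delta_{\pm\varphi}$ with $\varphi\in\Lambda$ give $\bar\nu=\bar\mu$. Let $\psi=\xi_1-\xi_0\neq0$ with $\xi_0,\xi_1\in\Gamma$. Applying \eqref{eq:leg} to $\max\{\xi_0,\xi_1-c\}=\xi_0+(\psi-c)_+$ gives
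$\int(\psi-c)_+\,d\nu\le\int(\psi-c)_+\,d\mu=0$.

(c) In general, if $\IE(\by'\mid\by)=\by$, then the law of $\by$ is $\preceq$ the law of $\by'$. To see this, glue any coupling $(\xi,\by)$ to $(\by,\by')$ conditionally independently given $\by$, so that $\IE\,\xi(\by')=\IE\,\xi(\by)$. Now $\IE(\bx-\bar\mu\mid\eps)=\eps v$. Also, every $\by\sim\nu$ can be coupled with a random sign $\eps'$ of mean zero such that $\IE(\eps'v\mid\by)=\by$. Hence $\nu\preceq\frac12(\delta_v+\delta_{-v})\preceq T_{-\bar\mu}\mu$.

(d) By \eqref{eq:basic}, we may assume that $\mu$ has finite support. Let $V$ be its span. Then $h_\eta(\mu)$ depends only on the image of $\eta$ under the restriction $X^*\to V^*$, and is a Lipschitz function of this image in $\cW_1(V^*)$. The images of $\eta_n$ converge weakly to that of $\eta$ by the Cram\'er--Wold theorem. They are uniformly integrable because $q>1$, so they converge in $\cW_1(V^*)$.
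\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
\textbf{Step 1.} We find almost norming functionals for the preimage of a ray. Given $\eta\in\cE(Y)$, take $\sigma$ as in Lemma~\ref{lem:ray}, and put
\[
\gamma_n=\Phi^{-1}(D_n\sigma),\qquad b(\mu)=h_\eta(\Phi\mu)-h_\eta(\Phi\delta_0).
\]
By Lemma~\ref{lem:ray}(a),
\begin{equation}\label{eq:b}
b(\mu)=\lim_n\bigl(|\gamma_n|-d(\gamma_n,\mu)\bigr).
\end{equation}
Choose $\eta_n\in\cE(X)$ with $h_{\eta_n}(\gamma_n)\ge|\gamma_n|-1/n$. As $h_{\eta_n}$ is $1$-Lipschitz,
\begin{equation}\label{eq:low}
b(\mu)\le\liminf_nh_{\eta_n}(\mu)\quad\text{for all }\mu.
\end{equation}

\textbf{Step 2.} We go back by the inverse map. Fix $\mu$, and put $C=|\Phi^{-1}\delta_0|+1$. Step~1, applied to $\Phi^{-1}$ and $\eta_n$, provides $\zeta_n\in\cE(Y)$ with
\[
h_{\zeta_n}(\nu)\ge h_{\eta_n}(\Phi^{-1}\nu)-C\quad\text{for }\nu\in\{\Phi\mu,D_1\sigma,\dots,D_n\sigma\}.
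\]
For each fixed $k$, \eqref{eq:basic} and \eqref{eq:low} now give
\[
k\liminf_nh_{\zeta_n}(\sigma)\ge b(\gamma_k)-C=k-h_\eta(\Phi\delta_0)-C.
\]
Thus $h_{\zeta_n}(\sigma)\to1$. By Lemma~\ref{lem:ray}(b),
\begin{equation}\label{eq:up}
\limsup_nh_{\eta_n}(\mu)\le h_\eta(\Phi\mu)+C=b(\mu)+C',
\end{equation}
where $C'$ does not depend on $\mu$.

\textbf{Step 3.} We remove the constant. For $R\ge1$, the identity $\by-\bx=R^{-1}(\by-R\bx)+(1-R^{-1})\by$ shows that
\[
d(\gamma_n,\mu)\le R^{-1}d(\gamma_n,D_R\mu)+(1-R^{-1})|\gamma_n|.
\]
Hence $b(D_R\mu)\le R\,b(\mu)$ by \eqref{eq:b}. Applying \eqref{eq:up} to $D_R\mu$ and dividing by $R$, we obtain $\limsup_nh_{\eta_n}(\mu)\le b(\mu)+C'/R$. Let $R\to\infty$. With \eqref{eq:low}, this proves (a).

\textbf{Step 4.} We prove (b). By (a), $b(D_2\mu)=2b(\mu)$. Take $\mu=\Phi^{-1}\delta_0$, and put $\nu=\Phi\delta_0$ and $\rho=\Phi D_2\mu$. Then
\[
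h_\eta(\rho)+h_\eta(\nu)=0\quad\text{for all }\eta\in\cE(Y).
\]
Taking Dirac measures for $\eta$ gives $\bar\rho=-\bar\nu$. The inequalities $h_\eta(\rho)\ge\bar\eta(\bar\rho)$ and $h_\eta(\nu)\ge\bar\eta(\bar\nu)$ must therefore be equalities. By Lemma~\ref{lem:order}(a), $\nu=\delta_{\bar\nu}$. The same applies to $\Phi\circ T_x$ and $\Phi^{-1}\circ T_y$ for all $x,y$. So $\Phi\delta_x=\delta_{g(x)}$ for a surjective isometry $g:X\to Y$, which is affine by the Mazur--Ulam theorem.

\textbf{Step 5.} We prove (c). Let $\Psi\in\cG(X)$ and $\eta\in\cE(X)$. By (a), $h_\eta\circ\Psi=\lim_nh_{\eta_n}$ pointwise. Hence $\Psi$ preserves $\preceq$, and so does $\Psi^{-1}$. Evaluating at $\delta_v$ gives $\bar\eta_n(v)\to\bar\eta(v)$ for all $v$. By \eqref{eq:basic},
\[
h_\eta(\Psi T_vD_t\mu)=t\,h_\eta(\Psi\mu)+\bar\eta(v)=h_\eta(T_vD_t\Psi\mu),
\]
and Lemma~\ref{lem:order}(a) gives $\Psi T_vD_t=T_vD_t\Psi$. Finally, $h_\eta(\Psi\mu)\ge\lim_n\bar\eta_n(\bar\mu)=\bar\eta(\bar\mu)$. With $\eta=\delta_{\pm\varphi}$, this shows that $\Psi\mu$ has barycenter $\bar\mu$.
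\end{proof}

\section{Isometries of Wasserstein spaces of order one}\label{s:one}

In this section $p=1$, so that $\Gamma=\Lambda$.

\begin{theorem}\label{thm:one}
Let $X$ be a separable Banach space. A surjective isometry of $\cW_1(X)$ that fixes every Dirac measure is the identity.
\end{theorem}

The main point is to control the preimage of a measure with a small atom away from the origin. The next lemma shows that almost all of its first moment is again carried by a set of small measure.

\begin{lemma}\label{lem:conc}
Let $\Psi\in\cG(X)$. For all $v$ in a dense subset of $X$, the measures $\nu_\beta=\Psi^{-1}\bigl((1-\beta)\delta_0+\beta\delta_v\bigr)$ satisfy
\[
r(\beta):=\int_{\{\|x\|\le\sqrt\beta\}}\|x\|\,d\nu_\beta(x)=o(\beta)\qquad(\beta\to0^+).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We choose $v$. Let $v_0\in X$ and $\kappa>0$. Since $\Psi$ is a surjective isometry, there is a finitely supported $\mu$ such that $\Psi\mu$ is at distance less than $\kappa$ from $\frac12(\delta_{v_0}+\delta_{-v_0})$. Take $\by\sim\Psi\mu$ and a random sign $\eps$ of mean zero with $\IE\|\by-\eps v_0\|<\kappa$. Put $v=\IE(\eps\by)$, so that $\|v-v_0\|<\kappa$.

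The measure $T_{-\beta v}\Psi\nu_\beta$ is centered and supported on $[-v,v]$. By Lemma~\ref{lem:order}(c) and Theorem~\ref{thm:dual}(c),
\[
T_{-\beta v}\nu_\beta\preceq T_{-\bar\mu}\mu\qquad(0<\beta<1).
\]
Let $F$ be the finite set $\{v\}\cup\supp T_{-\bar\mu}\mu$, and write $[\psi]=\max_{x\in F}|\psi(x)|$. Lemma~\ref{lem:order}(b) gives
\begin{equation}\label{eq:lip}
|\varphi(x)-\varphi'(x)|\le2[\varphi-\varphi']\qquad(\varphi,\varphi'\in\Lambda,\ x\in\supp\nu_\beta).
\end{equation}

\textbf{Step 2.} We bound a random sum from below. Fix $\theta\in(0,1)$, let $\beta<\theta$, and put $n=\lfloor\theta/\beta\rfloor$. For $1\le i\le n$, take vectors $\bx_i\sim\nu_\beta$, signs $\eps_i$ of mean zero, and $\{0,1\}$-valued variables $B_i$ of mean $\beta$, all independent. Because $\Psi$ fixes the Dirac measures,
\[
\IE\|z\pm\bx_i\|=\IE\|z\pm B_iv\|\quad\text{for all }z\in X.
\]
In particular $\IE\|\bx_i\|=\beta\|v\|$. Replacing $\bx_i$ by $B_iv$ one index at a time, we get
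\[
\IE\Bigl\|\sum_i\eps_i\bx_i\Bigr\|=\|v\|\,\IE\Bigl|\sum_i\eps_iB_i\Bigr|
\ge n\beta(1-\beta)^{n-1}\|v\|\ge n\beta(1-\theta)\|v\|.
\]
Let $\bx_i'=\bx_i$ if $\|\bx_i\|\le\sqrt\beta$, and $\bx_i'=0$ otherwise. Then $\IE\|\bx_i-\bx_i'\|=\beta\|v\|-r(\beta)$, and the triangle inequality gives
\begin{equation}\label{eq:nr}
n\,r(\beta)\le n\beta\theta\|v\|+\IE\Bigl\|\sum_i\eps_i\bx_i'\Bigr\|.
\end{equation}

\textbf{Step 3.} We show that the last term tends to zero. The image of $\Lambda$ in $\IR^F$ is bounded. So there is $\Lambda_\beta\subseteq\Lambda$ with at most $C\beta^{-2\#F}$ elements such that each $\varphi\in\Lambda$ satisfies $[\varphi-\varphi']\le\beta^2$ for some $\varphi'\in\Lambda_\beta$. By \eqref{eq:lip}, almost surely
\[
\Bigl\|\sum_i\eps_i\bx_i'\Bigr\|\le2n\beta^2+\max_{\varphi\in\Lambda_\beta}\sum_i\eps_i\varphi(\bx_i').
\]
For a finite set $A\subseteq\IR^n$, the sub-Gaussian maximal inequality \cite[\S2.5]{BLM} reads
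\[
\IE\max_{a\in A}\sum_i\eps_ia_i\le(2\log\#A)^{1/2}\max_{a\in A}\Bigl(\sum_ia_i^2\Bigr)^{1/2}.
\]
Apply it conditionally on the $\bx_i$. Since $\sum_i\IE\|\bx_i'\|^2\le n\beta^{3/2}\|v\|\le\beta^{1/2}\|v\|$, we find
\[
\IE\Bigl\|\sum_i\eps_i\bx_i'\Bigr\|\le2\beta+\bigl(2\beta^{1/2}\|v\|\log\#\Lambda_\beta\bigr)^{1/2}\longrightarrow0 .
\]
As $n\beta\to\theta$, \eqref{eq:nr} yields $\limsup_{\beta\to0}r(\beta)/\beta\le\theta\|v\|$. Now let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $\Psi\in\cG(X)$, and let $\eta$ be a probability measure on a finite affinely independent set $S\subseteq\Lambda$. The measures $\eta_n$ of Theorem~\ref{thm:dual}(a) live on the weak$^*$ compact metrizable unit ball of $X^*$. A subsequence converges weakly to a test measure $\eta'$, and Lemma~\ref{lem:order}(d) gives
\[
h_\eta\circ\Psi=h_{\eta'}.
\]
Evaluation at Dirac measures shows that $\bar\eta'=\bar\eta$.

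We claim that $\eta'$ is supported on the convex hull of $S$. Let $v$ be as in Lemma~\ref{lem:conc}, and put $c=\max_{\varphi\in S}\varphi(v)$. Then
\begin{equation}\label{eq:upper}
h_{\eta'}(\nu_\beta)=h_\eta\bigl((1-\beta)\delta_0+\beta\delta_v\bigr)\le\beta c.
\end{equation}
Suppose that $G=\{\xi:\xi(v)>c\}$ has positive $\eta'$-measure. The barycenter $\xi_G$ of $\eta'(\,\cdot\mid G)$ satisfies $\|\xi_G\|\le1$ and $\xi_G(v)>c$. Let $\bx\sim\nu_\beta$, so that $\IE\bx=\beta v$ and $\IE\|\bx\|=\beta\|v\|$. The event $A=\{\|\bx\|>\sqrt\beta\}$ has probability at most $\sqrt\beta\|v\|$, which is less than $\eta'(G)$ for small $\beta$. We can therefore couple $\xi\sim\eta'$ with $\bx$ so that, given $A$, it is independent of $\bx$ and has law $\eta'(\,\cdot\mid G)$. For this coupling,
\[
\IE\,\xi(\bx)\ge\xi_G\bigl(\IE(\mathbf 1_A\bx)\bigr)-r(\beta)\ge\beta\,\xi_G(v)-2r(\beta).
\]
For small $\beta$ this contradicts \eqref{eq:upper}. Thus every $\xi\in\supp\eta'$ satisfies $\xi(v)\le\max_{\varphi\in S}\varphi(v)$ for a dense set of $v$, hence for all $v$. The claim follows from the separation theorem.

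Given a coupling $(\xi',\bx)$ with $\xi'\sim\eta'$, choose $\xi\in S$ at random, using the barycentric coordinates of $\xi'$ as probabilities. Then $\IE\,\xi(\bx)=\IE\,\xi'(\bx)$. The law of $\xi$ has barycenter $\bar\eta$, so it equals $\eta$ by affine independence. This shows that $h_\eta\circ\Psi=h_{\eta'}\le h_\eta$. The same inequality holds for $\Psi^{-1}$, whence $h_\eta\circ\Psi=h_\eta$. By Lemma~\ref{lem:order}(a), $\Psi$ is the identity.
\end{proof}

\section{Isometries of Wasserstein spaces of order greater than one}\label{s:p}

Now let $1<p<\infty$, and write $N(x)=\|x\|^p$. Let $H=H(X)$ be the set of all $u\in X$ such that $t\mapsto N(z+tu)$ is a polynomial of degree at most three for every $z\in X$. Let $\cO(X)$ be the set of surjective linear isometries $O$ of $X$ with $Ov-v\in H$ for all $v$. Recall the maps $R_O$ from \eqref{eq:RO}.

\begin{theorem}\label{thm:p}
Let $X$ be a separable Banach space and $1<p<\infty$. If $p=2$, assume that $\dim X\ge2$. Then
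\[
\cG(X)=\{R_O:O\in\cO(X)\}.
\]
In particular, $\cG(X)$ is trivial for $p\ne2$.
\end{theorem}

For $p=2$, the elements of $H$ are known as $L^2$-summand vectors, and the decomposition below is not new; see \cite{AG}. We include a proof, which does not use separability. The isometries in part (c) are those found in \cite{Kl,CGKS}.

\begin{lemma}\label{lem:H}
If $p\ne2$, then $H=\{0\}$. If $p=2$, the following hold.
\begin{enumerate}[{\rm (a)}]
\item $H$ is a Hilbert space, $X=H\oplus_2Z$ for a closed subspace $Z$, and $H$ contains every Hilbert space that is an $\ell_2$-summand of $X$.
\item $\cO(X)=\{U\oplus I_Z: U\text{ is orthogonal on }H\}$.
\item $R_O\in\cG(X)$ for every $O\in\cO(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $|t|^p$ is a polynomial of degree at most three only for $p=2$, which gives the first assertion. Let $p=2$ and $u\in H$. Comparing growth rates, we see that
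\begin{equation}\label{eq:L}
\|z+tu\|^2=\|z\|^2+2tL_u(z)+t^2\|u\|^2,\qquad|L_u(z)|\le\|u\|\,\|z\|.
\end{equation}
Here $L_u(z)$ is the limit of $(\|z+tu\|^2-t^2\|u\|^2)/(2t)$ both as $t\to\infty$ and as $t\to-\infty$. So $L_u$ is convex and concave, and it vanishes at $0$; thus it is linear. Using \eqref{eq:L} twice shows that $H$ is a subspace and that $L_u$ is linear in $u$. The subspace $H$ is closed, and it is a Hilbert space with inner product $L_u(u')$. By the Riesz representation theorem, $X$ is the direct sum of $H$ and $Z=\bigcap_{u\in H}\ker L_u$. This is an $\ell_2$-sum by \eqref{eq:L}. The maximality of $H$ is immediate from its definition.

If $O\in\cO(X)$, then $OH=H$. For $z\in Z$ we have $\|z\|^2=\|Oz\|^2=\|z\|^2+\|Oz-z\|^2$, so $Oz=z$. This gives (b). Finally, write $\bx-\by=\bu+\mathbf z$ with $\bu\in H$ and $\mathbf z\in Z$. Then
\[
\IE\|\bx-\by\|^2=\|\IE\bu\|^2+\IE\|\bu-\IE\bu\|^2+\IE\|\mathbf z\|^2.
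\]
None of the three terms changes when $\bx$ and $\by$ are transformed as in \eqref{eq:RO}. Since $R_O$ has the inverse $R_{O^{-1}}$, (c) follows.
\end{proof}

We quote two results. The first is the Hilbert space case of Theorem~\ref{thm:p} for $p=2$.

\begin{proposition}[{\cite{Kl,GTV22}}]\label{prop:Hilbert}
Let $E$ be a separable real Hilbert space with $\dim E\ge2$. Every surjective isometry of $\cW_2(E)$ that fixes all Dirac measures equals $R_O$ for an orthogonal operator $O$ on $E$.
\end{proposition}

\begin{lemma}[{Mankiewicz \cite{Man}}]\label{lem:Man}
An isometry from a connected open subset of a real normed space onto an open subset of another one extends to a surjective affine isometry between the two spaces.
\end{lemma}

For $s\in\IR$, let $\tau_s$ be a centered random variable whose two values are the roots of $t^2=st+1$. Its law is determined by this description, and
\[
\IE\tau_s^2=1,\qquad\IE\tau_s^3=s.
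\]
Denote the law of $\tau_sv$ by $\pi_{s,v}$. Every centered measure with a two-point support is of this form.

\begin{proof}[Proof of Theorem \ref{thm:p}]
Let $\Psi\in\cG(X)$. By Lemma~\ref{lem:H} and Proposition~\ref{prop:Hilbert}, it remains to show that $\Psi=R_O$ for some $O\in\cO(X)$ when $H\neq X$.

\textbf{Step 1.} We show that $\Psi$ permutes the lines through the origin. For such a line $\ell$, let $\cC(\ell)$ be the set of centered measures other than $\delta_0$ with compact support in $\ell$. Among the centered measures other than $\delta_0$, write $\nu\lesssim\mu$ if $\nu\preceq D_t\mu$ for some $t>0$. By Theorem~\ref{thm:dual}(c), $\Psi$ is an automorphism of this preorder. We need two facts.
\begin{enumerate}[(i)]
\item If $\nu\lesssim\mu$ and $\mu\in\cC(\ell)$, then $\nu\in\cC(\ell)$.
\item For every centered $\mu\ne\delta_0$ there is a line $\ell$ such that $\nu\lesssim\mu$ for all $\nu\in\cC(\ell)$.
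\end{enumerate}
For (i), let $\ell=\IR v$ and choose $\xi\in\Gamma$ with $\xi(v)=1$. For each $\varphi\in\Lambda$, the functionals $\pm(\varphi-\varphi(v)\xi)$ belong to $\Gamma-\Gamma$ and vanish on $\ell$. By Lemma~\ref{lem:order}(b) they vanish on $\supp\nu$. Hence $x=\xi(x)v$ for all $x\in\supp\nu$. The same lemma shows that $\xi$ is bounded on $\supp\nu$.

For (ii), let $\bx\sim\mu$, and choose $\varphi\in X^*$ such that $\varphi(\bx)$ is not constant. Let $\eps=\pm1$ according as $\varphi(\bx)$ is above or below a median $m$, ties being broken at random so that $\IE\eps=0$. Then $v=\IE(\eps\bx)$ satisfies $\varphi(v)=\IE|\varphi(\bx)-m|>0$. By Lemma~\ref{lem:order}(c), the line $\IR v$ has the required property.

Call $\mu$ \emph{minimal} if $\nu\lesssim\mu$ implies $\mu\lesssim\nu$. If $\mu\in\cC(\ell)$, the line in (ii) is $\ell$ by (i). So all members of $\cC(\ell)$ are equivalent, and they are minimal. Conversely, (ii) and (i) put every minimal measure in some $\cC(\ell)$. The sets $\cC(\ell)$ are thus the equivalence classes of minimal measures. Consequently, for every line $\ell$ there is a line $\ell'$ with $\Psi\cC(\ell)=\cC(\ell')$.

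\textbf{Step 2.} Let $v\notin H$. We find $w\in v+H$ such that
\begin{equation}\label{eq:two}
\Psi\pi_{s,v}=\pi_{s,w}\quad\text{for all }s\in\IR.
\end{equation}
First fix $s\neq0$. By Step~1, $\Psi\pi_{s,v}$ is the law of $\tau w$ for some $w\in(\IR v)'$ and some bounded centered real random variable $\tau$ with $\IE\tau^2=1$. Since $\Psi$ fixes the Dirac measures and commutes with dilations,
\[
\IE\,N(z+t\tau_sv)=\IE\,N(z+t\tau w)\qquad(z\in X,\ t\ge0).
\]
Let $V$ be any finite-dimensional subspace containing $v$ and $w$. Integrate this identity against a smooth compactly supported function of $z\in V$, and differentiate $k$ times at $t=0$. In the sense of distributions on $V$, we obtain
\begin{equation}\label{eq:mom}
(\IE\tau_s^k)\,\partial_v^kN=(\IE\tau^k)\,\partial_w^kN\qquad(k=2,3,4).
\end{equation}
By mollification, a vector $u$ lies in $H$ if and only if $\partial_u^4N=0$ on every such $V$ containing $u$.

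Write $v=a+b$ and $w=a-b$. For $k=2$, \eqref{eq:mom} says that $\partial_a\partial_bN=0$. With $s'=\IE\tau^3$, the case $k=3$ then becomes
\[
(s-s')\,\partial_a^3N+(s+s')\,\partial_b^3N=0.
\]
Applying $\partial_a$ and $\partial_b$ gives
\[
(s-s')\,\partial_a^4N=0\quad\text{and}\quad(s+s')\,\partial_b^4N=0.
\]
As $v\notin H$, at least one of $a,b$ lies outside $H$. Replacing $(\tau,w)$ by $(-\tau,-w)$ exchanges $a$ and $b$, so we may assume that $a\notin H$. Then $s'=s\ne0$, and therefore $b\in H$. The case $k=4$ now reads $(\IE\tau_s^4-\IE\tau^4)\partial_a^4N=0$. Thus $\tau$ and $\tau_s$ have the same first four moments, and
\[
\IE(\tau^2-s\tau-1)^2=\IE(\tau_s^2-s\tau_s-1)^2=0.
\]
So $\tau$ has the law of $\tau_s$, and $w=v-2b\in v+H$. The line $(\IR v)'$ meets $v+H$ at most once, so $w$ does not depend on $s$. The case $s=0$ of \eqref{eq:two} follows by continuity.

\textbf{Step 3.} We show that $v\mapsto w$ is the restriction of some $O\in\cO(X)$. If $H=\{0\}$, take $O=I$. Otherwise $p=2$ and $\dim X\geq2$. Put $j(v)=\pi_{1,v}$. The two values $\alpha,\beta$ of $\tau_1$ have different probabilities. In every coupling of $j(v)$ and $j(v')$, the two heavier atoms are therefore matched with probability bounded below. This gives a constant $c>0$ with
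\[
c\|v-v'\|\le d(j(v),j(v'))\le\|v-v'\|.
\]
The cost of an arbitrary coupling exceeds that of $(\tau_1v,\tau_1v')$ by a nonnegative multiple of
\[
N(\alpha v-\beta v')+N(\beta v-\alpha v')-N(\alpha v-\alpha v')-N(\beta v-\beta v').
\]
This expression is positive when $v,v'$ are close to a given nonzero vector. Hence $j$ is a homeomorphism onto a closed set, and is locally isometric on $X\setminus\{0\}$.

Since $X\setminus H$ is dense, Step~2 for $\Psi$ and $\Psi^{-1}$ shows that $\Psi j(X)=j(X)$. So $O=j^{-1}\Psi j$ is a homeomorphism of $X$ that fixes $0$ and is locally isometric elsewhere. By Lemma~\ref{lem:Man}, near each nonzero point it agrees with a surjective affine isometry. As $X\setminus\{0\}$ is connected, $O$ is a surjective linear isometry. By density, $Ov-v\in H$ for all $v$.

\textbf{Step 4.} Replace $\Psi$ by $R_O^{-1}\Psi$. It then fixes $\pi_{s,v}$ for all $s$ and all $v\notin H$. By density and Theorem~\ref{thm:dual}(c), it fixes every measure supported on two points. We show that it is the identity.

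Let $\eta\in\cE(X)$, and write $h_\eta\circ\Psi=\lim_nh_{\eta_n}$ as in Theorem~\ref{thm:dual}(a). For $v\in X$ and a test measure $\zeta$, let $Q_\zeta$ be the quantile function of $\xi(v)$ under $\zeta$. Then
\[
h_\zeta\bigl((1-\theta)\delta_0+\theta\delta_v\bigr)=\int_{1-\theta}^1Q_\zeta(t)\,dt\qquad(0\le\theta\le1).
\]
These concave functions of $\theta$ converge pointwise, for $\zeta=\eta_n$, to the one for $\zeta=\eta$. Their derivatives therefore converge almost everywhere. So the law of $\xi(v)$ under $\eta_n$ converges weakly to its law under $\eta$. Lemma~\ref{lem:order}(d) gives $h_\eta\circ\Psi=h_\eta$, and Lemma~\ref{lem:order}(a) finishes the proof.
\end{proof}

\section{Isometries of Wasserstein spaces over arbitrary Banach spaces}\label{s:all}

We now drop separability and collect the results.

\begin{theorem}\label{thm:main}
Let $X,Y$ be real Banach spaces and $1\le p<\infty$. If $p=2$, assume that $\dim X\ge2$, and write $X=H\oplus_2Z$ as in Lemma~\ref{lem:H}. For a map $\Phi:\cW_p(X)\to\cW_p(Y)$, the two conditions below are equivalent.
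\begin{enumerate}[{\rm (a)}]
\item $\Phi$ is a surjective isometry.
\item There is a surjective affine isometry $g:X\to Y$ such that
\begin{enumerate}[{\rm (i)}]
\item $\Phi=g_\#$, if $p\ne2$;
\item $\Phi=g_\#\circ R_{U\oplus I_Z}$ for an orthogonal operator $U$ on $H$, if $p=2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:H}(c) gives (b) $\Rightarrow$ (a). For separable spaces, the converse is contained in Theorems~\ref{thm:dual}(b), \ref{thm:one} and~\ref{thm:p}.

Assume (a) in general. Radon measures have separable supports, so every separable subset of $\cW_p(Y)$ lies in $\cW_p(Y')$ for some separable closed subspace $Y'$. Conversely, $\cW_p(Y')$ is separable and closed in $\cW_p(Y)$. The same holds for $X$. Starting from any separable closed subspace $X_1\subseteq X$, we can thus choose increasing sequences of separable closed subspaces with
\[
\Phi\cW_p(X_n)\subseteq\cW_p(Y_n)\subseteq\Phi\cW_p(X_{n+1}).
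\]
The closures $X_\infty,Y_\infty$ of their unions satisfy $\Phi\cW_p(X_\infty)=\cW_p(Y_\infty)$. By Theorem~\ref{thm:dual}(b), $\Phi$ sends Dirac measures to Dirac measures, and by symmetry so does $\Phi^{-1}$. The Mazur--Ulam theorem therefore allows us to assume that $X=Y$ and $\Phi\in\cG(X)$. Then $X_\infty=Y_\infty$.

If $p\ne2$, then $\Phi$ is the identity on each $\cW_p(X_\infty)$, hence everywhere. If $p=2$, then on each such space with $\dim X_\infty\ge2$ we have $\Phi=R_O$ for some $O\in\cO(X_\infty)$. These operators are determined by $\Phi\pi_{1,v}=\pi_{1,Ov}$. They therefore fit together to a surjective linear isometry $O$ of $X$ with $\Phi=R_O$. Given $v,z\in X$, choose $X_\infty$ containing both. Since $Ov-v\in H(X_\infty)$, the function $t\mapsto\|z+t(Ov-v)\|^2$ is a polynomial of degree at most three. Thus $O\in\cO(X)$, and Lemma~\ref{lem:H}(b) applies.
\end{proof}

Without surjectivity, even the Dirac measures need not be preserved.

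\begin{example}
Let $X=\ell_p$, identified with $X\oplus_p\IR$, and fix $\rho\in\cW_p(\IR)$ that is not a Dirac measure. The map $\mu\mapsto\mu\otimes\rho$ does not decrease distances, because the projection onto the first summand is a contraction. It does not increase them, because both measures can be given the same second coordinate. It is thus an isometric embedding of $\cW_p(X)$ into itself whose range contains no Dirac measure.
\end{example}

\begin{corollary}\label{cor:rigid}
Let $X,Y$ be real Banach spaces and $1\le p<\infty$.
\begin{enumerate}[{\rm (a)}]
\item $\cW_p(X)$ and $\cW_p(Y)$ are isometric if and only if $X$ and $Y$ are linearly isometric.
\item $\cW_p(X)$ fails to be rigid if and only if $p=2$ and $X$ is linearly isometric to $\IR\oplus_2Z$ for some Banach space $Z$, possibly zero.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is trivial if both spaces are one-dimensional. Otherwise apply Theorem~\ref{thm:main} to the isometry or to its inverse. For (b), the stated condition means that $p=2$ and $H\ne\{0\}$. If it fails, Theorem~\ref{thm:main} gives rigidity. If it holds, let $O=(-I_H)\oplus I_Z$. Then $R_O$ fixes all Dirac measures but sends $\pi_{1,v}$ to $\pi_{1,-v}\neq\pi_{1,v}$ for nonzero $v\in H$. So it is not induced by an isometry of $X$.
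\end{proof}

\begin{corollary}\label{cor:Lr}
Let $X$ be a real $L^r$-space of dimension at least two, where $1\le r\le\infty$ and $r\ne2$. Then $\cW_p(X)$ is rigid for every $1\le p<\infty$.
\end{corollary}

\begin{proof}
If $X=\IR u\oplus_2Z$ with $u\neq0$, every two-dimensional subspace containing $u$ is Euclidean. But $u$ lies in the span of two nonzero disjointly supported functions: either $u$ splits into two such functions, or it is supported on an atom and some nonzero function is disjoint from it. This span is isometric to $\ell_r^2$, which is not Euclidean. Now use Corollary~\ref{cor:rigid}(b).
\end{proof}

\end{document}
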